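\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of decay for NSP]{A short proof of the decay theorem for the Navier--Stokes--Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Wang's theorem on global existence and time decay for the compressible Navier--Stokes--Poisson system, for data in $H^N\cap\dot H^{-s}$ that are small in $H^3$ only. After a correction by a bounded Fourier multiplier, the energy of each order $k=0,\dots,N$ decreases on its own, as for the heat equation. The $\dot H^{-s}$ norm is bounded for all $0<s<3/2$ by one application of Gronwall's inequality, before any decay is known. The argument also gives the decay rates for one more derivative, with constants linear in the data.
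\end{abstract}

\maketitle

\section{Introduction}

A viscous gas of electrons in a uniform background of ions is governed by the compressible Navier--Stokes--Poisson (NSP) system
\begin{equation}\label{NSP}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)-\mu\Delta u-(\mu+\lambda)\nabla\dv u=\rho\nabla\Phi,\\
\Delta\Phi=\rho-1,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
for the density $\rho$, velocity $u$ and potential $\Phi$ on $[0,\infty)\times\R^3$. The pressure is smooth on $(0,\infty)$ with $p'>0$ and $p'(1)=1$, and the viscosities are constants with
\begin{equation}\label{visc}
\mu>0,\qquad \lambda+\tfrac23\mu\ge0 .
\end{equation}

Our aim is a simpler proof of the main theorem of Wang \cite{W}. We begin with its background. Li, Matsumura and Zhang \cite{LMZ} constructed small global solutions in the framework of \cite{MN} and obtained their decay from the Green function of the linearized system. Wang placed the initial electric field in the same spaces as the density and velocity, and showed that the density then decays faster than the velocity by a factor $t^{-1/2}$. He used the method of Guo and Wang \cite{GW}, in which a negative Sobolev norm is propagated and then interpolated with the dissipation. Decay in critical Besov spaces was later proved with Littlewood--Paley theory, for instance by Chikami and Danchin \cite{CD} and by Shi \cite{Shi}, who followed Xin and Xu \cite{XX}. Recently Xu and Zhang \cite{XZ} extended Wang's approach to fractional viscosity and Riesz interaction, for data small up to the highest order, and proved that his exponents cannot be improved.

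\smallskip
\noindent\textbf{Notation.} With the unitary Fourier transform, we set for $\sigma\in\R$
\[
\ip{f}{g}_\sigma=\int_{\R^3}|\xi|^{2\sigma}\hat f\cdot\overline{\hat g}\,d\xi,
\qquad \norm{f}_\sigma=\norm{f}_{\dot H^\sigma}=\ip{f}{f}_\sigma^{1/2}.
\]
For an integer $k\ge0$, $\nabla^kf$ is the tensor of all derivatives of order $k$. Thus $\norm{f}_k=\norm{\nabla^kf}_{L^2}$, and we take $\norm{f}_{H^m}^2=\sum_{k=0}^m\norm{f}_k^2$. Constants $C$, and those implied by $\lesssim$, depend only on $\mu,\lambda,p,N$ and, where it occurs, $s$. We write
\[
\varrho=\rho-1,\qquad E=\nabla\Phi,\qquad U=(\varrho,u,E).
\]
A \emph{global solution} is a solution of \eqref{NSP} such that, for every $T$, $U\in L^\infty(0,T;H^3)\cap C([0,T];L^2)$ and $\rho$ has a positive lower bound on $[0,T]\times\R^3$.

\begin{theorem}\label{main}
For every integer $N\ge3$ there is $\delta_0>0$ with the following property. If $U_0=(\rho_0-1,u_0,\nabla\Phi_0)\in H^N$ and $\norm{U_0}_{H^3}\le\delta_0$, then \eqref{NSP} has exactly one global solution, and for all $t\ge0$
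\begin{equation}\label{HN}
\norm{U(t)}_{H^N}^2+\int_0^t\Big(\norm{\varrho}_{H^N}^2+\norm{\nabla u}_{H^N}^2+\norm{\nabla^2\Phi}_{H^N}^2\Big)d\tau\le C\norm{U_0}_{H^N}^2 .
\end{equation}
Suppose also that $U_0\in\dot H^{-s}$ with $0\le s<3/2$, and let $M=\norm{U_0}_{H^N}+\norm{U_0}_{\dot H^{-s}}$. Then for all $t\ge0$
\begin{align}
\norm{U(t)}_{\dot H^{-s}}&\le CM,\label{neg}\\
\norm{\nabla^\ell U(t)}_{H^{N-\ell}}&\le CM(1+t)^{-\frac{\ell+s}2},&&\ell=0,\dots,N,\label{decay}\\
\norm{\nabla^\ell\varrho(t)}_{L^2}&\le CM(1+t)^{-\frac{\ell+s+1}2},&&\ell=0,\dots,N-1.\label{decayrho}
\end{align}
\end{theorem}

Since $L^q\subset\dot H^{-s}$ for $1<q\le2$ and $s=3(\frac1q-\frac12)$ (Lemma \ref{sob}), the $L^q$--$L^2$ rates follow.

\begin{corollary}
In Theorem \ref{main} the hypothesis $U_0\in\dot H^{-s}$ may be replaced by $U_0\in L^q$, $1<q\le2$. Then \eqref{decay} and \eqref{decayrho} hold with $s=3(\frac1q-\frac12)$ and $M=\norm{U_0}_{H^N}+\norm{U_0}_{L^q}$.
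\end{corollary}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{W}. As there, the $H^N$ and $\dot H^{-s}$ norms of the data may be large. The neutrality condition $\int(\rho_0-1)\,dx=0$ assumed in \cite{W} is not needed.
\end{remark}

\begin{remark}
In \cite{W,XZ} the ranges in \eqref{decay} and \eqref{decayrho} end at $N-1$ and $N-2$. Here the last derivative needs no separate argument. Rates of top order are known for related problems; see \cite{GLY} for the Navier--Stokes system and \cite{CWZ} for the bipolar NSP system.
\end{remark}

We keep the plan of \cite{GW,W}: energy estimates, a negative Sobolev bound, then decay. Three changes shorten it.

\emph{Each order closes by itself.} In \cite{W} the dissipation of $\varrho$ comes from the cross term $\ip{u}{\nabla\varrho}_k$. The energy of order $k$ does not control this term, so the estimates must be summed over blocks of orders. We use $\ip{u}{\nabla(1-\Delta)^{-1}\varrho}_k$, which it does control. This choice suits NSP because the linearized pressure and electric forces add up to $(1-\Delta)E$. The new cross term needs no nonlinear estimate of its own.

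\emph{The nonlinear terms have only two forms.} Put
\begin{equation}\label{WZ}
W=(u,E),\qquad Z=(\varrho,\nabla u).
\end{equation}
The dissipation of order $k$ equals both $\norm{W}_{k+1}^2$ and $\norm{Z}_k^2$. After one integration by parts in the transport term, each product to be estimated has either all its factors in $W$ or all in $Z$. Two product inequalities then replace the term-by-term interpolations of \cite[Section 2]{W}.

\emph{The dissipation of order $-s$ is used.} In \cite{W} the negative norm is first bounded for $s\le1/2$, decay is deduced, and this decay is fed back to reach $s<3/2$. The same two stages occur in \cite{XZ}. We absorb one factor of the nonlinearity into the dissipation of order $-s$, which treats all $s$ at once.

The individual tools are not new. A cross term with the weight $\xi/(1+|\xi|^2)$ is the classical device of the Fourier energy method for linear hyperbolic--parabolic systems \cite{UKS}; we apply it directly to the nonlinear problem. Writing $\varrho=\Delta\Phi$ inside $\varrho u$ is taken from \cite{W}, and $(-\Delta)^{-1/2}\varrho$ serves as the low-frequency unknown in \cite{CD,Shi}. Negative Besov norms are propagated by Gronwall's inequality in \cite{XX,Shi}, using $L^1$-in-time bounds from the critical theory. The absorption we use instead is familiar from the incompressible Navier--Stokes equations. The product inequalities are of Moser type \cite{Mo}, and the decay step is Schonbek's Fourier splitting \cite{Sch}.

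Beyond elementary analysis, we quote only the Gagliardo--Nirenberg and Sobolev inequalities, which are stated in the Appendix. We also include the routine construction and uniqueness of the solution, which \cite{W} leaves implicit.

\section{Energy estimates}\label{sec2}

Let $L=\mu\Delta+(\mu+\lambda)\nabla\dv$ and $\nu=2\mu+\lambda$. By \eqref{visc}, the symbol of $-L$ is a symmetric matrix between $\mu|\xi|^2$ and $\nu|\xi|^2$. Let $Q=\nabla\Delta^{-1}\dv$ be the orthogonal projection of $L^2$ onto curl-free fields. From $E=QE$ and $\varrho=\dv E$ we get
\begin{equation}\label{ident}
\nabla\varrho=\Delta E,\qquad \norm{\varrho}_\sigma=\norm{E}_{\sigma+1},\qquad \norm{Z}_\sigma=\norm{W}_{\sigma+1}.
\end{equation}
A curl-free $L^2$ field is determined by its divergence. Hence \eqref{NSP} is equivalent to
\begin{equation}\label{sys}
\begin{cases}
\partial_tE=-Q(u+F),\\
\partial_tu=Lu+(1-\Delta)E+G,
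\end{cases}
\qquad E=QE,\quad \varrho=\dv E,
\end{equation}
where
\begin{equation}\label{FG}
F=\varrho u,\qquad G=-u\cdot\nabla u+A(\varrho)\nabla Z,
\end{equation}
and the matrix function $A$ is defined by
\[
A(\varrho)\nabla Z=-\frac{\varrho}{1+\varrho}\,Lu-\Big(\frac{p'(1+\varrho)}{1+\varrho}-1\Big)\nabla\varrho .
\]
We use only that $A$ is smooth on $(-1,\infty)$ and $A(0)=0$.

All estimates will be made on Friedrichs approximations (cf.\ \cite{BCD}). This justifies the computations and also produces the solution. For $n\ge2$ let $P_n$ be the Fourier projection onto $\{1/n\le|\xi|\le n\}$. The \emph{truncated problem} is \eqref{sys} with $(P_nF,P_nG)$ in place of $(F,G)$ and with data $P_nW_0$. It is an ordinary differential equation in the Hilbert space $\{(u,E)\in P_nL^2:E=QE\}$, on which all the norms $\norm{\cdot}_\sigma$ are equivalent. Take $\delta\in(0,1]$ so small that $\norm{U}_{H^3}\le\delta$ implies $|\varrho|\le1/2$. The vector field is then bounded and Lipschitz on the ball
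\begin{equation}\label{apriori}
\norm{U}_{H^3}<\delta .
\end{equation}
In this section and the next, $U$ is a solution of the truncated problem that satisfies \eqref{apriori}, and no constant depends on $n$. By Sobolev embedding,
\begin{equation}\label{small}
\norm{W}_{L^3}+\norm{Z}_{L^\infty}+\norm{\nabla Z}_{L^3}\lesssim\delta .
\end{equation}

Define
\begin{equation}\label{energy}
K=-\Delta(1-\Delta)^{-1},\qquad \eps=\frac{\mu}{2+\nu^2},\qquad
\cE_\sigma=\norm{U}_\sigma^2-2\eps\ip{u}{KE}_\sigma .
\end{equation}
Note that $-KE=\nabla(1-\Delta)^{-1}\varrho$. The symbol of $K$ lies between $0$ and $\min(1,|\xi|^2)$, and $\eps\le\min(\mu,\frac12)$ because $\nu\ge\mu$. Therefore
\begin{equation}\label{equiv}
\tfrac12\norm{U}_\sigma^2\le\cE_\sigma\le\tfrac32\norm{U}_\sigma^2 .
\end{equation}

The first lemma does not use the form of $F$ and $G$.

\begin{lemma}\label{linear}
For every $\sigma\in\R$,
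\begin{equation}\label{lin}
\frac{d}{dt}\cE_\sigma+\eps\norm{Z}_\sigma^2\le
2\ip{G}{u-\eps KE}_\sigma-2\ip{F}{E-\eps KQu}_\sigma-2\ip{\dv F}{\varrho}_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The sources are paired only with functions in the range of $P_n$, so $P_n$ can be dropped. By \eqref{ident}, $\norm{U}_\sigma^2=\norm{u}_\sigma^2+\ip{E}{(1-\Delta)E}_\sigma$. Pair the two equations in \eqref{sys} with $(1-\Delta)E=E-\nabla\varrho$ and with $u$, respectively. The coupling terms cancel, and we obtain
\begin{equation}\label{basic}
\frac{d}{dt}\norm{U}_\sigma^2+2\mu\norm{\nabla u}_\sigma^2\le
2\ip{G}{u}_\sigma-2\ip{F}{E}_\sigma-2\ip{\dv F}{\varrho}_\sigma .
\end{equation}
Next, $\ip{(1-\Delta)E}{KE}_\sigma=\norm{E}_{\sigma+1}^2=\norm{\varrho}_\sigma^2$, so \eqref{sys} gives
\[
-\frac{d}{dt}\ip{u}{KE}_\sigma+\norm{\varrho}_\sigma^2
=\ip{u}{KQu}_\sigma-\ip{Lu}{KE}_\sigma-\ip{G}{KE}_\sigma+\ip{F}{KQu}_\sigma .
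\]
The sum of the first two terms on the right is at most
\[
\norm{\nabla u}_\sigma^2+\nu\norm{\nabla u}_\sigma\norm{\varrho}_\sigma
\le\frac{2+\nu^2}{2}\norm{\nabla u}_\sigma^2+\frac12\norm{\varrho}_\sigma^2 .
\]
Multiply by $2\eps$ and add to \eqref{basic}. The dissipation that remains is $\mu\norm{\nabla u}_\sigma^2+\eps\norm{\varrho}_\sigma^2\ge\eps\norm{Z}_\sigma^2$.
\end{proof}

At nonnegative integer orders the right side of \eqref{lin} can be absorbed.

\begin{lemma}\label{positive}
If $\delta$ is small enough, then for each $k=0,\dots,N$,
\begin{equation}\label{lyap}
\frac{d}{dt}\cE_k+\frac\eps2\norm{Z}_k^2\le0 .
\end{equation}
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{claim}
\norm{(F,G)}_{k-1}\lesssim\delta\norm{Z}_k,\qquad
|\ip{\dv F}{\varrho}_k|\lesssim\delta\norm{Z}_k^2 .
\end{equation}
This suffices: $K$ and $Q$ are bounded multipliers, so the first two terms on the right of \eqref{lin} are at most $C\norm{(F,G)}_{k-1}\norm{W}_{k+1}$, and $\norm{W}_{k+1}=\norm{Z}_k$.

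We have $\norm{\nabla^kW}_{L^6}\lesssim\norm{W}_{k+1}=\norm{Z}_k$. Hence Lemma \ref{product} and \eqref{small} give
\begin{equation}\label{prod}
\big\Vert\,|\nabla^iW|\,|\nabla^{k-i}W|\,\big\Vert_{L^2}
+\big\Vert\,|\nabla^{i_1}Z|\cdots|\nabla^{i_m}Z|\,\big\Vert_{L^2}\lesssim\delta\norm{Z}_k
\end{equation}
whenever $0\le i\le k$, $2\le m\le k+2$ and $i_1+\dots+i_m=k$.

Consider the first bound in \eqref{claim} for $k\ge1$. Both $F=u\dv E$ and $u\cdot\nabla u$ are bilinear in $W$ and $\nabla W$. Their derivatives of order $k-1$ are thus bounded by sums of products of the first kind in \eqref{prod}. By the chain rule, $\nabla^{k-1}(A(\varrho)\nabla Z)$ is the sum of $A(\varrho)\nabla^kZ$ and terms
\[
A^{(m-1)}(\varrho)\,\nabla^{i_1}\varrho\cdots\nabla^{i_{m-1}}\varrho\,\nabla^{i_m}Z,
\qquad 2\le m\le k,\quad i_1+\dots+i_m=k .
\]
Since $|A(\varrho)|\lesssim|Z|$ and $|A^{(m-1)}(\varrho)|\lesssim1$, all of these are bounded by products of the second kind. For $k=0$ we use $|F|+|G|\lesssim(|u|+|\nabla Z|)|Z|$, Lemma \ref{sob} and \eqref{small}:
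\[
\norm{(F,G)}_{-1}\lesssim\norm{(F,G)}_{L^{6/5}}
\lesssim\big(\norm{u}_{L^3}+\norm{\nabla Z}_{L^3}\big)\norm{Z}_{L^2}\lesssim\delta\norm{Z}_0 .
\]

For the second bound, write $\nabla^k\dv F=u\cdot\nabla\nabla^k\varrho+R$. Here $R$ is a sum of products $\nabla^i\varrho\,\nabla^{k-i}(\nabla u)$ with $0\le i\le k$, again of the second kind. Integrating by parts,
\[
|\ip{\dv F}{\varrho}_k|\le\tfrac12\norm{\dv u}_{L^\infty}\norm{\varrho}_k^2+\norm{R}_{L^2}\norm{\varrho}_k
\lesssim\delta\norm{Z}_k^2 .\qedhere
\]
\end{proof}

\section{Negative Sobolev estimates}

At order $-s$ we obtain a linear differential inequality. Its coefficient is integrable in time by \eqref{lyap}.

\begin{lemma}\label{negative}
For $0<s<3/2$,
\begin{equation}\label{gron}
\frac{d}{dt}\cE_{-s}\le C\norm{Z}_{H^2}^2\,(1+\cE_{-s}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{FG},
\[
|F|+|\dv F|+|G|\lesssim(|\varrho|+|u|)(|Z|+|\nabla Z|).
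\]
Lemma \ref{sob} gives $L^q\subset\dot H^{-s}$ for $\frac1q=\frac12+\frac s3$, and $\dot H^{3/2-s}\subset L^{3/s}$. With H\"older's inequality,
\[
\norm{(F,\dv F,G)}_{-s}\lesssim\norm{(\varrho,u)}_{L^{3/s}}\norm{Z}_{H^1}
\lesssim\big(\norm{Z}_{3/2-s}+\norm{Z}_{1/2-s}\big)\norm{Z}_{H^1}.
\]
Both $3/2-s$ and $1/2-s$ lie in $[-s,2]$, so the bracket is at most $C(\norm{Z}_{-s}+\norm{Z}_2)$. Now \eqref{lin} and \eqref{equiv}, followed by Young's inequality, yield
\begin{align*}
\frac{d}{dt}\cE_{-s}+\eps\norm{Z}_{-s}^2
&\le C\big(\norm{Z}_{-s}+\norm{Z}_{H^2}\big)\norm{Z}_{H^2}\,\cE_{-s}^{1/2}\\
&\le\eps\norm{Z}_{-s}^2+C\norm{Z}_{H^2}^2(1+\cE_{-s}).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\delta$ small enough for Lemma \ref{positive} and for \eqref{top} below, and let $\delta_0=\delta/2$. We prove the estimates for the truncated problem, uniformly in $n$, and then remove the truncation.

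\begin{proof}[Proof of \eqref{HN}--\eqref{decayrho} for the truncated problem]
Integrating \eqref{lyap} and using \eqref{equiv}, we find that, as long as \eqref{apriori} holds,
\begin{equation}\label{int}
\norm{U(t)}_k^2+\eps\int_0^t\norm{Z}_k^2\,d\tau\le3\norm{U_0}_k^2,\qquad k=0,\dots,N.
\end{equation}
In particular $\norm{U(t)}_{H^3}\le\frac{\sqrt3}2\delta$. The solution stays away from the boundary of the ball \eqref{apriori}, so it exists for all $t\ge0$. Summing \eqref{int} over $k$ gives \eqref{HN}, because $\norm{\nabla E}_k=\norm{\varrho}_k$.

The bound \eqref{neg} for $s=0$ is part of \eqref{int}. For $s>0$, note that $I:=\int_0^\infty\norm{Z}_{H^2}^2\,dt\lesssim\norm{U_0}_{H^2}^2\le\min(1,M^2)$. Gronwall's inequality in \eqref{gron} gives
\[
\cE_{-s}(t)\le\big(\cE_{-s}(0)+CI\big)e^{CI}\lesssim M^2,
\]
which is \eqref{neg}.

For the decay, fix $k\in\{0,\dots,N\}$ and put $b=k+s+1$. Let $0<r\le1$. Considering $|\xi|^2\ge r$ and $|\xi|^2<r$ separately, we see that $r|\xi|^{2k}\le|\xi|^{2k+2}+r^b|\xi|^{-2s}$. Hence
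\[
r\norm{U}_k^2\le\norm{\varrho}_k^2+\norm{W}_{k+1}^2+r^b\norm{W}_{-s}^2\le2\norm{Z}_k^2+CM^2r^b .
\]
With \eqref{lyap} and \eqref{equiv}, this gives $\frac{d}{dt}\cE_k+\frac\eps6r\,\cE_k\le CM^2r^b$. Choose $r=(1+\eta t)^{-1}$ with $\eta=\eps/(6b)$. Then
\[
\frac{d}{dt}\big[(1+\eta t)^b\cE_k\big]\le CM^2,
\qquad\text{so}\qquad \norm{U(t)}_k^2\lesssim M^2(1+t)^{-(k+s)} .
\]
Summing over $\ell\le k\le N$ proves \eqref{decay}. Since $\norm{\varrho}_\ell=\norm{E}_{\ell+1}$, the case $k=\ell+1$ proves \eqref{decayrho}.
\end{proof}

\begin{proof}[Proof of existence]
Denote the truncated solutions by $U_n$. They are bounded in $L^\infty(0,\infty;H^N)$, and by the equations $\partial_tU_n$ is bounded in $L^\infty(0,\infty;L^2)$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges to some $U$ in $C([0,T];H^2(B))$ for every $T$ and every ball $B$. For each $t$, the sources $(F_n,G_n)$ are bounded in $L^2$ and converge to $(F,G)$ in $L^2_{\rm loc}$, hence weakly in $L^2$. So do $(P_nF_n,P_nG_n)$, because $P_n$ is self-adjoint and tends strongly to the identity.

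We may therefore pass to the weak limit in the time-integrated equations. The limit solves \eqref{sys} with data $U_0$, is Lipschitz in time with values in $L^2$, and has $|\varrho|\le1/2$. By the uniform bounds, $Z_n\rightharpoonup Z$ in $L^2(0,\infty;H^N)$ and, for every $t$, $U_n(t)\rightharpoonup U(t)$ in $H^N$. If $U_0\in\dot H^{-s}$, the last convergence holds in $\dot H^{-s}$ as well. Weak lower semicontinuity of the norms gives \eqref{HN}--\eqref{decayrho} for $U$.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $U^*$ be any global solution with the same data, not necessarily small, and fix $T>0$. The difference $\tilde U=U-U^*$ solves \eqref{sys} with the sources
\[
\tilde F=\tilde\varrho u+\varrho^*\tilde u,\qquad
\tilde G=A(\varrho)\nabla\tilde Z+\big(A(\varrho)-A(\varrho^*)\big)\nabla Z^*-u\cdot\nabla\tilde u-\tilde u\cdot\nabla u^* .
\]
As $\tilde U\in L^\infty(0,T;H^3)$ and $\partial_t\tilde U\in L^\infty(0,T;L^2)$, it satisfies \eqref{basic} with $\sigma=0$. We have $\norm{A(\varrho)}_{W^{1,\infty}}\le C\delta$, with $C$ independent of $U^*$. For small $\delta$, an integration by parts thus gives
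\begin{equation}\label{top}
2|\ip{A(\varrho)\nabla\tilde Z}{\tilde u}_0|\le C\delta\norm{\tilde Z}_0\norm{\tilde u}_{H^1}
\le\mu\big(\norm{\nabla\tilde u}_0^2+\norm{\tilde U}_0^2\big).
\end{equation}
Every other term on the right of \eqref{basic} is at most $C_*\norm{\tilde U}_0(\norm{\tilde U}_0+\norm{\nabla\tilde u}_0)$, where $C_*$ may depend on $U^*$ and $T$. Indeed,
\[
2\ip{\dv(\tilde\varrho u)}{\tilde\varrho}_0=\int\tilde\varrho^{\,2}\dv u\,dx,\qquad
\int|\tilde\varrho|\,|\nabla Z^*|\,|\tilde u|\,dx\lesssim\norm{\tilde\varrho}_0\norm{\nabla Z^*}_{L^3}\norm{\nabla\tilde u}_0,
\]
and the remaining terms have bounded coefficients because $H^3\subset W^{1,\infty}$. Young's inequality gives $\frac{d}{dt}\norm{\tilde U}_0^2\le C_*\norm{\tilde U}_0^2$ almost everywhere on $[0,T]$. Hence $\tilde U=0$.
\end{proof}

\appendix
\section{Analytic tools}

\subsection{Product inequalities}
We use one case of the Gagliardo--Nirenberg inequality \cite[p.~125]{Nir}. For integers $0\le i\le k$ with $k\ge1$, and for $(q,r)=(3,6)$ or $(\infty,2)$,
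\begin{equation}\label{GN}
\norm{\nabla^if}_{L^{p_i}}\le C_k\norm{f}_{L^q}^{1-i/k}\norm{\nabla^kf}_{L^r}^{i/k},
\qquad\frac1{p_i}=\Big(1-\frac ik\Big)\frac1q+\frac ik\cdot\frac1r .
\end{equation}

\begin{lemma}\label{product}
Let $f\in\bigcap_jH^j(\R^3)$ be vector valued. Let $k,i,i_1,\dots,i_m$ be nonnegative integers with $i\le k$ and $i_1+\dots+i_m=k$. Then
\begin{align*}
\big\Vert\,|\nabla^if|\,|\nabla^{k-i}f|\,\big\Vert_{L^2}&\le C_k\norm{f}_{L^3}\norm{\nabla^kf}_{L^6},\\
\big\Vert\,|\nabla^{i_1}f|\cdots|\nabla^{i_m}f|\,\big\Vert_{L^2}&\le C_{k,m}\norm{f}_{L^\infty}^{m-1}\norm{\nabla^kf}_{L^2}.
\end{align*}
\end{lemma}

\begin{proof}
For $k=0$ both are H\"older's inequality. For $k\ge1$, combine H\"older's inequality with \eqref{GN}. The choice $(q,r)=(3,6)$ gives $1/p_i+1/p_{k-i}=1/2$, and the choice $(q,r)=(\infty,2)$ gives $\sum_j1/p_{i_j}=1/2$.
\end{proof}

\subsection{Homogeneous Sobolev embeddings}
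The next lemma is Sobolev's inequality and its dual; see \cite[Theorem 1.38 and Corollary 1.39]{BCD}.

\begin{lemma}\label{sob}
Let $0\le a<3/2$, $\frac1r=\frac12-\frac a3$ and $\frac1q=\frac12+\frac a3$. Then, on $\R^3$,
\[
\norm{f}_{L^r}\le C_a\norm{f}_{\dot H^a},\qquad \norm{f}_{\dot H^{-a}}\le C_a\norm{f}_{L^q}.
\]
\end{lemma}

\end{document}
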